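\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Obstructions to deform-spinning]{Obstructions to deform-spinning via
covering spaces and integral Alexander modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Budney--Mozgova obstruction to deform-spinning to non-abelian
covers. It follows that for each $n\geq 2$ some $n$-knot is not even a summand
of a deform-spun knot. We also determine the integral first Alexander modules
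of deform-spun $2$-knots, up to a summand on which the covering translation has
finite order. Rationally they are exactly the modules of classical knots.
\end{abstract}

\maketitle

An $n$-knot is a smooth oriented submanifold $K\subset S^{n+2}$ diffeomorphic
to $S^n$. Let $n\geq2$, and remove a trivial ball pair from an $(n-1)$-knot
$K'$, leaving a pair $(D^{n+1},J')$. Let $g$ be a diffeomorphism of this pair
which fixes the boundary pointwise. Gluing $(S^n,S^{n-2})\times D^2$ to the
mapping torus of $g$ gives a closed manifold pair, and a knot obtained in this
way is called \emph{deform-spun}. One requires $g$ to be isotopic to the
identity rel boundary once $J'$ is forgotten. This can always be arranged by
altering $g$ in a small ball missing $J'$, which does not affect the homology
calculations below. The case $g=\mathrm{id}$ is Artin's spinning.

Put $R=\Z[t^{\pm1}]$, $\Lambda=\Q[t^{\pm1}]$ and $\bar f(t)=f(t^{-1})$. Orders
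of torsion $\Lambda$-modules are taken up to units. Let $C$ be the exterior of
a knot, $\pi$ its group, $\pi'$ the commutator subgroup, and $m\subset\partial C$
a meridian representing $\mu\in\pi$. The Alexander modules are the $R$-modules
$A_i=H_i(\tilde C;\Z)$, $i\geq1$, where $\tilde C$ is the infinite cyclic
cover. The order of $A_i\otimes\Q$ is the Alexander polynomial $\Delta_i$.

For a prime $p$, call a normal subgroup $N$ of $\pi$ \emph{$p$-admissible} if
$N\subset\pi'$ and $\pi'/N$ is a finite $p$-group. Let $(C_N,m_N)$ be the
corresponding cover of $(C,m)$, with $t$ acting as the covering transformation
$\mu$. We will see that $H_i(C_N,m_N;\Q)$ is a finitely generated torsion
$\Lambda$-module. Denote its order by $\Delta_i^N$, so that
$\Delta_i^{\pi'}=\Delta_i$.

\begin{thm}\label{cover}
Let $K$ be a deform-spun $n$-knot. For every prime $p$ and every $p$-admissible
$N$ there are $q_0,\dots,q_n\in\Lambda$ with
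$$q_0=q_n=1,\qquad \Delta_i^N=q_{i-1}q_i,\qquad q_{n-i}=\overline{q_i}
\qquad(1\leq i\leq n).$$
\end{thm}

The case $N=\pi'$ is the main theorem of Budney and Mozgova \cite{BM}. The
other cases give an obstruction which no connect sum can cancel. Write
$\Delta_\od=\Delta_1\Delta_3\cdots$ and $\Delta_\ev=\Delta_2\Delta_4\cdots$,
with indices at most $n$.

\begin{thm}\label{summand}
Let $J$ be an $n$-knot, $n\geq2$, with $\Delta_1\neq1$. Suppose no root of
$\Delta_\od$ has the form $\zeta$ or $\zeta\alpha$, where $\zeta$ is a root of
unity and $\alpha$ is a root of $\Delta_\ev$. Then there is no $n$-knot $L$ for
which $J\#L$ is deform-spun.
\end{thm}

The paper \cite{BM} ends with an example it leaves undecided, a sum $K_1\#K_2$
of $2$-knots with polynomials $2-t$ and $2t-1$. By Theorem \ref{summand} such a
sum is never deform-spun. In Section \ref{real} we give, for each $n\geq2$, a
knot which is not deform-spun although all its integral Alexander modules are
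those of an Artin spin.

For $2$-knots the module $A_1$ is also much more constrained than its order.
Call an $R$-module \emph{classical} if it is the Alexander module of a knot in
$S^3$, and \emph{periodic} if it is annihilated by $t^c-1$ for some $c\geq1$.
For coprime positive integers $d,l$ let
$$T(d,l)=R/(d,\ 1+t+\dots+t^{l-1}).$$
Call $B$ \emph{basic} if there is an exact sequence, not necessarily split,
$$0\to T(d_1,l_1)\oplus T(d_2,l_2)\to B\to F\to0$$
with $F$ classical and $\gcd(d_1,d_2)=1$. For $v\geq1$, let $B(t^v)$ be the
module obtained by substituting $t^v$ for $t$ in a presentation of $B$.

\begin{thm}\label{module}
An $R$-module is the module $A_1$ of a deform-spun $2$-knot if and only if it
has the form
$$M_0\oplus B_1(t^{v_1})\oplus\dots\oplus B_k(t^{v_k}),\qquad k\geq0,$$
where the $B_j$ are basic, and $M_0$ is a periodic module (possibly zero) which
is itself the module $A_1$ of a deform-spun $2$-knot.
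\end{thm}

\begin{cor}\label{cor}\leavevmode
\begin{itemize}
\item[(a)] The modules $A_1\otimes\Q$ of deform-spun $2$-knots are precisely
those of knots in $S^3$. In particular, each invariant factor is symmetric.
\item[(b)] If a $2$-knot is deform-spun and $\Delta_1$ vanishes at no root of
unity, then $A_1$ modulo its $\Z$-torsion is classical.
\item[(c)] Let $\delta=t^2-3t+1$. There are $2$-knots with
$A_1=R/(11\delta,\delta^2)$, and none of them is deform-spun. Yet the direct sum
of the $\Z$-torsion submodule $R/(11,\delta)$ and the quotient $R/(\delta)$ is
the module of a deform-spun $2$-knot.
\end{itemize}
\end{cor}

Budney and Mozgova ask whether the Alexander modules, and especially their
$\Z$-torsion, give further obstructions. By (a) and (c), both do. On the other
hand, the ordinary polynomials give nothing beyond \cite{BM}.

\begin{prop}\label{converse}
Let $n\geq2$, and let $q_0,\dots,q_n\in R$ satisfy $q_0=q_n=1$, $q_i(1)=\pm1$
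and $q_{n-i}=\overline{q_i}$ up to units. Then some deform-spun $n$-knot has
$\Delta_i=q_{i-1}q_i$ for $1\leq i\leq n$.
\end{prop}

Deform-spinning is due to Litherland \cite{Lith}, following Fox and Zeeman. The
Alexander invariants of particular families have been studied, for instance by
Kanenobu \cite{Kan} for symmetry-spun knots and by Kuhrman \cite{Kuh} for
twist-roll-spun knots. For arbitrary $g$ we know of no earlier strengthening of
\cite{BM}. Theorem \ref{cover} is proved by running the argument of \cite{BM} in
a cover. The use of $p$-groups to keep the homology torsion comes from Casson
and Gordon \cite{CG}; see also \cite{KL}. For Theorem \ref{module} we analyse
$g$ on the pieces of the JSJ-decomposition, as in the work of Hatcher and Budney
on spaces of knots \cite{BudSp}. The modules $T(d,l)$ correspond to the extra
factor in Murasugi's congruence for periodic knots \cite{Mur}.

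\section{Covering obstruction}

Let $J$ be a knot of any dimension, with exterior $C$, and let $N$ be
$p$-admissible. Put $P=\pi'/N$, $a=|P|$ and
$\Gamma=\pi/N=P\rtimes\langle\mu\rangle$. Let $\sigma$ be the $a\times a$
permutation matrix of $\mu$ acting on $\Gamma/\langle\mu\rangle$. For
$f\in\Lambda$ set $f^\sigma=\det f(t\sigma)$. This operation is multiplicative.
The roots of $f^\sigma$ are the products of the roots of $f$ with the
eigenvalues of $\sigma$, and these eigenvalues are roots of unity. The
\emph{degree} of a Laurent polynomial is the difference between its highest and
lowest exponents, and the coefficients of those two terms are its \emph{extreme
coefficients}.

\begin{lem}\label{lem1}\leavevmode
\begin{itemize}
\item[(a)] $\dim H_i(C_N,m_N;\F_p)\leq a\dim H_i(\tilde C,\tilde m;\F_p)<\infty$.
\item[(b)] Each $H_i(C_N,m_N;\Q)$ is a finitely generated torsion
$\Lambda$-module. If $f\in R$ has extreme coefficients prime to $p$ and divides
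$\prod_{i\in I}\Delta_i^N$ in $\Lambda$, then
$\deg f\leq\sum_{i\in I}\dim H_i(C_N,m_N;\F_p)$.
\item[(c)] The polynomial $\chi=\det(t-\sigma)/(t-1)$ divides $\Delta_1^N$.
\item[(d)] Let $N^*$ be the preimage of $N$ under the retraction from the group
of $J\#L$ to $\pi$ which abelianizes the group of $L$. Then $N^*$ is
$p$-admissible, and
$\Delta_i^{N^*}(J\#L)=\Delta_i^N(J)\,\Delta_i(L)^\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The mod $p$ chain complex of $(C_N,m_N)$ is free over $\F_p[P]$, whose
augmentation ideal is nilpotent. Filter the complex by the powers of this ideal.
The successive quotients add up to $a$ copies of the complex of
$(\tilde C,\tilde m)$, which gives the first inequality. Since $H_*(C,m)=0$, the
element $t-1$ acts bijectively on $H_i(\tilde C,\tilde m;\F_p)$. This finitely
generated $\F_p[t^{\pm1}]$-module therefore has no free summand, so it is
finite-dimensional.

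(b) The module $H=\bigoplus_{i\in I}H_i(C_N,m_N;\Z)$ is finitely generated over
$R$, because $C_N/\langle t\rangle$ is compact. Choose a presentation matrix
with $r$ generators. The quotient $H/pH$ embeds in the mod $p$ homology, so it
is finite-dimensional by (a). Hence the mod $p$ reductions of the $r\times r$
minors have a non-zero greatest common divisor, of degree $\dim H/pH$. In
particular some minor is non-zero, and $H\otimes\Q$ is torsion. Now $f$ divides
all the minors in $\Lambda$, hence in $\Z_{(p)}[t^{\pm1}]$ by Gauss's lemma,
hence modulo $p$. Reduction modulo $p$ does not change the degree of $f$.

(c) The components of $m_N$ are indexed by $\Gamma/\langle\mu\rangle$, and
$H_1(C_N,m_N;\Q)$ maps onto their reduced $H_0$, which has order $\chi$.

(d) The retraction induces an isomorphism on abelianizations, so $N^*$ is
$p$-admissible, with quotient $\Gamma$. The exterior of $J\#L$ is the union of
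$C$ and the exterior $C_L$ of $L$ along a thickening of $m$. Relative to $m_N$,
the homology of its cover is thus the direct sum of the homologies of $C_N$ and
of $\Gamma\times_{\langle\mu\rangle}\tilde C_L$. The second summand is
$\Q^a\otimes A_i(L)$, with $t$ acting as $\sigma\otimes t$. Its order is
$\Delta_i(L)^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Isotope $g$ to preserve a tubular neighbourhood of $J'$. The exterior $C'$ of
$J'$ is a copy of the exterior of $K'$. Write
$\partial C'=\partial_0\cup\partial_1$, where $\partial_0=C'\cap\partial D^{n+1}$
and $\partial_1\cong J'\times S^1$. Choose the meridian $m$ in
$\partial_0\cap\partial_1$. It is a deformation retract of both parts. The map
$g$ fixes $\partial_0$ pointwise and preserves $\partial_1$, and
$$C=(C'\times_gS^1)\cup_{\partial_0\times S^1}(\partial_0\times D^2).$$
By van Kampen's theorem, $\pi$ is the quotient of $\pi_1C'$ by the relations
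$g_*x=x$. So the preimage of $N$ in $\pi_1C'$ is $p$-admissible, with the same
quotient $\Gamma$. Let $C'_N$ be the associated cover. The map $g$ has a lift
$\tilde g$ which commutes with $\Gamma$ and fixes the preimage of $\partial_0$,
and the preimage of $C'\times_gS^1$ in $C_N$ is the mapping torus of $\tilde g$.

Let $g_i$ be the map induced by $\tilde g$ on $H_i=H_i(C'_N,m_N)$. Excision and
the Wang sequence give, with any coefficients, exact sequences
\begin{equation}\label{wang}
0\to\coker(g_i-1)\to H_i(C_N,m_N)\to\ker(g_{i-1}-1)\to0 .
\end{equation}
Take rational coefficients. By Lemma \ref{lem1}(b), applied to $K'$, the modules
$H_i$ are torsion. Orders multiply in short exact sequences, so $\ker(g_i-1)$ and
$\coker(g_i-1)$ have the same order. Call it $q_i$. Then
$\Delta_i^N=q_{i-1}q_i$, and $q_0=1$ because $H_0=0$.

Apply Poincar\'e--Lefschetz duality with $\Lambda$ coefficients to the compact
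oriented $(n+1)$-manifold $C'_N/\langle t\rangle$, with its boundary divided into
the preimages of $\partial_0$ and $\partial_1$. The homology relative to either
part is $H_*$, compatibly with $\tilde g$. Since $H_*$ is torsion, duality and
universal coefficients give
$$\overline{H_i}\cong\Ext^1_\Lambda(H_{n-i},\Lambda),$$
where the bar reverses the action of $t$. As $g$ preserves orientation, $g_i$
corresponds to the dual of $g_{n-i}^{-1}$. On finitely generated torsion modules
the functor $\Ext^1_\Lambda(-,\Lambda)$ is exact and preserves orders. Thus
$\overline{\ker(g_i-1)}$ has the same order as
$\coker(g_{n-i}^{-1}-1)=\coker(g_{n-i}-1)$. This says $\overline{q_i}=q_{n-i}$,
and in particular $q_n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{summand}]
Normalize the polynomials of $J$ to lie in $R$. Over the principal ideal domain
$\Lambda$, the chain complex of $(\tilde C,\tilde m)$ for $J$ splits into
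complexes $\Lambda\xrightarrow{f}\Lambda$ with $f\neq0$. Only finitely many
denominators occur in this splitting. So for a large prime $p$ we have
$\dim H_i(\tilde C,\tilde m;\F_p)=\deg\Delta_i$ for all $i$, and the extreme
coefficients of $\Delta_\od$ are prime to $p$. Let $N$ be the kernel of
$\pi'\to H_1(\tilde C;\F_p)$. It is $p$-admissible, with $a=p^{\deg\Delta_1}>1$.

Suppose $J\#L$ is deform-spun. In Theorem \ref{cover}, the product of the
odd-indexed polynomials and the product of the even-indexed ones both equal
$q_1\cdots q_{n-1}$. Apply this to the commutator subgroup and to $N^*$. By
Lemma \ref{lem1}(d),
$$\Delta_\od\,\Delta_\od(L)=\Delta_\ev\,\Delta_\ev(L),\qquad
\Delta^N_\od\,\Delta_\od(L)^\sigma=\Delta^N_\ev\,\Delta_\ev(L)^\sigma,$$
where unlabelled polynomials belong to $J$. Apply $f\mapsto f^\sigma$ to the
first equation and eliminate $L$:
$$\Delta^N_\od\,(\Delta_\ev)^\sigma=\Delta^N_\ev\,(\Delta_\od)^\sigma .$$
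By hypothesis $(\Delta_\od)^\sigma$ is coprime to both $(\Delta_\ev)^\sigma$ and
$\chi$. Together with Lemma \ref{lem1}(c), this shows that
$\chi\,(\Delta_\od)^\sigma$ divides $\Delta_\od^N$. Up to sign, the extreme
coefficients of this divisor are the $a$-th powers of those of $\Delta_\od$.
Parts (b) and (a) of the lemma now give
$$(a-1)+a\deg\Delta_\od\leq a\deg\Delta_\od,$$
contradicting $a>1$.
\end{proof}

\section{Module obstruction}

In this section $n=2$ and homology is integral. By \eqref{wang}, the first
Alexander module of the deform-spun knot is
\begin{equation}\label{cok}
M=\coker\big(\tilde g_*-1:H_1(\tilde C')\to H_1(\tilde C')\big).
\end{equation}
Call an $R$-module \emph{realizable} if it arises in this way. Stacking ball
pairs, with their diffeomorphisms, shows that direct sums of realizable modules
are realizable.

We recall the facts we need about tori in the classical knot exterior $C'$; see
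\cite{BudJSJ}. Every incompressible torus bounds a knot exterior in $C'$, and so
has a meridian and a longitude. Cut $C'$ along a disjoint family of such tori.
Each piece $V$ is obtained from a knot exterior $C_V$, bounded by the
\emph{outer} torus of $V$, by deleting knot exteriors bounded by its \emph{inner}
tori. Filling the inner tori along their longitudes gives the exterior $E_V$ of a
knot in $S^3$, with the same meridian and longitude as $C_V$. The JSJ family is
unique up to isotopy, and each of its pieces is either hyperbolic of finite
volume or Seifert fibred. For $K'$ non-trivial, a Seifert piece is a torus knot
exterior, a cable space or a composing space, and a fibre on its outer torus is
non-zero in $H_1(C_V)$.

Let $\phi:H_1(C')\to\Z$ be the linking number with $K'$, and let $w_V\geq0$
generate $\phi(H_1(C_V))$. The restriction of $\phi$ to $V$ extends over $E_V$.
A tilde denotes the $\Z$-cover determined by $\phi$, which may be disconnected.
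Part (a) below is the satellite formula of Seifert and Livingston--Melvin
\cite{LM}. We prove it because we need its naturality.

\begin{lem}\label{lem2}\leavevmode
\begin{itemize}
\item[(a)] Let $A_V$ be the quotient of $H_1(\tilde V)$ by the lifts of the
longitudes of the inner tori. If $w_V\neq0$ then $A_V=H_1(\tilde E_V)$. The
inclusions induce an isomorphism $\bigoplus_{w_V\neq0}A_V\to H_1(\tilde C')$.
\item[(b)] Let $E$ be the exterior of a knot in $S^3$, and $\tilde E$ the
$\Z$-cover defined by sending the meridian to $t^w$, $w\geq1$. Let $h$ be a
diffeomorphism of $E$ acting trivially on $H_1(\partial E)$, and $\tilde h$ a
lift commuting with $t$. Then the cokernel of $\tilde h_*-1$ on $H_1(\tilde E)$
is realizable.
\item[(c)] If $M$ is realizable, so is $M(t^w)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose $w_V\neq0$, and let $C_j$ be the knot exteriors bounded by the inner
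tori. Each map $H_0(\partial\tilde C_j)\to H_0(\tilde C_j)$ is an isomorphism.
If $\phi$ is non-zero on $C_j$, then $H_1(\partial\tilde C_j)$ is generated by
lifted longitudes, and these bound lifted Seifert surfaces in $\tilde C_j$. If
$\phi$ vanishes on $C_j$, then $H_1(\partial\tilde C_j)\to H_1(\tilde C_j)$ is
onto, with kernel generated by the lifted longitudes. The Mayer--Vietoris
sequence gives
$$H_1(\tilde C_V)=A_V\oplus\bigoplus_{\phi|C_j\neq0}H_1(\tilde C_j),$$
and the splitting follows by induction. The same calculation with solid tori in
place of the $C_j$ gives $H_1(\tilde E_V)=A_V$.

(b) If $E$ is a solid torus the module is zero. Otherwise isotope $h$ to fix
$\partial E$ pointwise. Let $C'\supset E$ be the exterior of the $(w,1)$-cable,
and extend $h$ by the identity to a diffeomorphism $g$ of $C'$. The $(w,1)$-torus
knot is trivial, so $H_1(\tilde C')=H_1(\tilde E)$ by (a). On $\tilde E$ the lifts
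$\tilde g$ and $\tilde h$ differ by a power of $t$. Composing $g$ with a
meridional Dehn twist along a torus parallel to $\partial C'$ multiplies
$\tilde g_*$ by $t^{\pm1}$. So we can arrange $\tilde g_*=\tilde h_*$.

(c) Apply (b) to the exterior and the diffeomorphism which realize $M$, taking
$\tilde h$ to be the lift which fixes $\partial\tilde E$.
\end{proof}

Now let $E$ be the exterior of a knot in $S^3$, and $X$ its connected infinite
cyclic cover. Suppose a finite cyclic group $Z$ of orientation-preserving
diffeomorphisms of $S^3$ preserves $E$ and acts freely on $\partial E$ by
translations. The lifts of the elements of $Z$ to $X$ form a group $G$. It is a
central extension of $Z$ by $\Z$, hence abelian. Its torsion subgroup $D$ embeds
in $Z$, so is cyclic, and $G/D\cong\Z$. Let $t$ be the generator of $G/D$ of which
the meridian is a positive power. The coinvariants $H_1(X)_D$ are then an
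$R$-module.

\begin{lem}\label{lem3}
The module $H_1(X)_D$ is basic. Conversely, every basic module arises in this way
from an action for which $D\to Z$ is an isomorphism.
\end{lem}

\begin{proof}
Let $Q=E/Z=X/G$ and $Y=X/D$. These are orbifolds whose underlying spaces are
oriented $3$-manifolds. We write $H_1^o$ for the abelianized orbifold group, and
$H_*$ for the homology of the underlying space. A non-free orientation-preserving
finite group action on $S^3$ is conjugate to an orthogonal one \cite{BLP}. So the
singular set of $Q$ consists of at most two interior circles $\alpha_j$. Let $d_j$
be their cone orders.

For every classical knot, the meridian minus $1$ acts invertibly on the Alexander
module. So $H_1(X)_G=0$ and $H_1^o(Q)=G$. Since $\partial X$ is connected,
$H_1(\partial Q)$ maps onto $G$, hence onto $H_1(Q)$. Therefore
$H^2(Q)\cong H_1(Q,\partial Q)=0$. It follows that $H_2(Q)=0$ and
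$H_1(Q)=G/D$. Thus $Q$ is the exterior of a knot in a homology sphere, and $Y$ is
its infinite cyclic cover. Consequently $H_2(Y)=0$, and $F=H_1(Y)$ is presented by
means of a Seifert matrix. Every Seifert matrix occurs in $S^3$, so $F$ is
classical.

Orient $\alpha_j$ so that its class $l_j\in H_1(Q)=\Z$ is non-negative. Let
$\tilde\alpha\subset Y$ be the preimage of the singular set. The homology sequence
of $(Y,Y\setminus\tilde\alpha)$ is
\begin{equation}\label{axes}
0\to\bigoplus_jR/(t^{l_j}-1)\to H_1(Y\setminus\tilde\alpha)\to F\to0,
\end{equation}
where the left-hand term is generated by meridians of $\tilde\alpha$. Killing the
$d_j$-th multiples of these meridians gives
$$0\to\Sigma\to H_1^o(Y)\to F\to0,\qquad
\Sigma=\bigoplus_jR/(d_j,\,t^{l_j}-1).$$
The same argument in $Q$ gives $D\cong\bigoplus_j\Z/d_j$. Since $D$ is cyclic, the
$d_j$ are coprime.

Put $B=H_1(X)_D$. The orbifold group of $Y$ is an extension of $D$ by $\pi_1X$, and
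$H_2(D)=0$. The five-term sequence is therefore
$$0\to B\to H_1^o(Y)\to D\to0 .$$
The element $t-1$ kills $D$. It is surjective on $B$ because $H_1(X)_G=0$, hence
bijective because $B$ is Noetherian. So $H_1^o(Y)=B\oplus\ker(t-1)$. This kernel
lies in $\Sigma$, as $t-1$ is bijective on $F$. Dividing by it, we obtain
\begin{equation}\label{basic}
0\to\bigoplus_jR/(d_j,\ 1+t+\dots+t^{l_j-1})\to B\to F\to0,
\end{equation}
which is the pushout of \eqref{axes} along the quotient map of the left-hand
terms. Since $t-1$ is bijective on $B$ and $F$, it is bijective on the left-hand
term of \eqref{basic}. Its cokernel there is $\bigoplus_j\Z/(d_j,l_j)$, so
$\gcd(d_j,l_j)=1$. If there are fewer than two circles, supply summands
$T(1,1)=0$. Thus $B$ is basic.

For the converse, take a basic module with data $F,d_j,l_j$. Let $Q$ be the
exterior of a knot $\kappa\subset S^3$ with module $F$, and $Y$ its infinite cyclic
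cover. A simple closed curve $\alpha\subset Q$ of class $l\geq1$, with a chosen
lift, determines an element of $\Ext^1_R(F,R/(t^l-1))$ as in \eqref{axes}. We claim
that every element occurs.

In the cellular chain complex of $Y$, the $1$-cycles $Z_1$ form a direct summand
of $C_1$, because $H_0(Y)=R/(t-1)$ has projective dimension one. Hence
$0\to C_3\to C_2\to Z_1\to F\to0$ is a projective resolution, and
$$\Ext^1_R(F,R/(t^l-1))=H^2(Q;R/(t^l-1))=H^2(Q_l)\cong H_1(Q_l,\partial Q_l),$$
where $Q_l$ is the $l$-fold cyclic cover. Take the cells transverse to $\alpha$.
In $Y\setminus\tilde\alpha$, the boundary of a $2$-cell is homologous to the signed
sum of the meridians at its intersections with $\tilde\alpha$. So the extension
class is Poincar\'e dual to the chosen lift of $\alpha$ to $Q_l$. The group
$\pi_1Q_l$ is generated by $\mu^l$ and $\pi_1Y$, so the curves $\mu^lx$ with
$x\in\pi_1Y$ give all of $H_1(Q_l,\partial Q_l)$. This proves the claim.

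The module $F$ has projective dimension at most one, so $\Ext^1_R(F,-)$ preserves
surjections. By the claim we can therefore choose disjoint curves
$\alpha_1,\alpha_2\subset Q$ for which the pushout of \eqref{axes} is the given
extension. Crossing changes among the $\alpha_j$ preserve their homotopy classes
in $Q$, so we may assume they form a Hopf link in $S^3$. The cover branched over
this link with group $Z=\Z/d_1\times\Z/d_2$ is again $S^3$. The knot $\kappa$
represents the generator $(l_1,l_2)$ of $Z$. Its preimage is thus a knot, and $Z$
acts freely by translations on the boundary of its exterior $E$. The map
$H_1(E)\to H_1(Q)$ takes meridian to meridian. Hence $X=E\times_QY$ and
$G=Z\times\Z$, and \eqref{basic} identifies $H_1(X)_D$ with the given module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
Basic modules are realizable: use the converse part of Lemma \ref{lem3}, and apply
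Lemma \ref{lem2}(b) with $w=1$ and $\tilde h$ a generator of $D$. Lemma
\ref{lem2}(c) and direct sums then realize all the modules in the statement.

Now let $M$ be as in \eqref{cok}. We may assume that $K'$ is non-trivial and, after
an isotopy, that $g$ permutes the JSJ pieces. Since $g$ extends to $S^3$, it
respects the meridians and longitudes of the tori up to sign. It also preserves
$\phi$. So $\tilde g_*$ permutes the summands $A_V$ of Lemma \ref{lem2}(a). Choose
one piece $V$ from each orbit with $w_V\neq0$, and let $r$ be the length of its
orbit. Then $M$ is the direct sum of the modules
$$M_V=\coker(\tilde g_*^{\,r}-1:A_V\to A_V).$$
The map $g^r|_V$ extends to $E_V$. It acts trivially on $H_1(\partial E_V)$, since
it preserves $\phi$ and the orientation. By Lemma \ref{lem2}(b), each $M_V$ is
realizable. It remains to show that $M_V$ is periodic or has the form $B(t^v)$
with $B$ basic.

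If $V$ is Seifert fibred, its regular fibre $z$ is central in $\pi_1V$, and
$\phi(z)\neq0$. The translation $t^{\phi(z)}$ acts on $H_1(\tilde V)$ through
conjugation by $z$, that is, trivially. So $M_V$ is periodic.

If $V$ is hyperbolic, then by the theorems of Mostow--Prasad and Waldhausen
$g^r|_V$ is isotopic to an isometry $h$, of finite order $e$ say; see
\cite[Section 3]{BudSp}. The group $Z=\langle h\rangle$ acts on the outer torus
faithfully, by Euclidean isometries which are trivial on homology. So it acts
there freely by translations. It acts on all of $\partial V$ by Euclidean
isometries which respect the filling slopes, so the action extends to $E_V$ and to
$S^3$. Lifting the isotopy gives a lift $\tilde h$ on $\tilde E_V$ which commutes
with $t$ and induces $\tilde g_*^{\,r}$ on $A_V$. We have $\tilde h^e=t^c$ for some
integer $c$. If $c\neq0$, then $M_V$ is periodic.

If $c=0$, the group $\hat G=\langle t\rangle\times\langle\tilde h\rangle$ acts on
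$\tilde E_V$, transitively on components. The stabilizer of a component $X$ is the
group $G$ of Lemma \ref{lem3}, and $D=G\cap\langle\tilde h\rangle$. Projection to
$\langle t\rangle$ identifies $G/D$ with $\langle t^v\rangle$ for some $v\geq1$.
Since $A_V=\Z[\hat G]\otimes_{\Z[G]}H_1(X)$, setting $\tilde h=1$ gives
$$M_V=R\otimes_{\Z[t^{\pm v}]}H_1(X)_D=B(t^v),$$
and $B=H_1(X)_D$ is basic by Lemma \ref{lem3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Classical modules have no $\Z$-torsion. They are closed under direct sums, and
under $F\mapsto F(t^v)$ by cabling. So $\bigoplus_jB_j(t^{v_j})$ is classical
modulo its $\Z$-torsion. Under the hypothesis of (b) we have $M_0\otimes\Q=0$,
which proves (b).

In general $M_0\otimes\Q$ is a sum of modules $\Lambda/(\Phi)$ with $\Phi$
cyclotomic. Each $\Phi$ divides an Alexander polynomial, so $\Phi(1)=1$. By
Seifert's theorem, every symmetric integral polynomial with value $1$ at $t=1$ is
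the polynomial of a knot in $S^3$. As $\Phi$ is irreducible, that knot has rational
module $\Lambda/(\Phi)$. This gives one inclusion in (a), and Artin spinning gives
the other.

For (c), let $M=R/(11\delta,\delta^2)$. As a ring, $M$ becomes the domain
$R/(\delta)$ modulo a nilpotent ideal. It therefore has no non-trivial
idempotents, and is an indecomposable module. It is not periodic, so if it were
realizable it would be $B(t^v)$ for a single basic $B$. Its $\Z$-torsion is
$T=\delta M\cong R/(11,\delta)$, which is $(\Z/11)^2$ as a group. That of $B(t^v)$
is $\bigoplus_j(\Z/d_j)^{v(l_j-1)}$, with $d_1,d_2$ coprime. Hence one summand
vanishes, and the other has $d=11$ and $v(l-1)=2$. Comparing annihilators, $\delta$
would be congruent to $t^2+t+1$ or $t^2+1$ modulo $11$. It is not.

The figure-eight knot has module $R/(\delta)$. In this ring $t^5-1=11(5t-2)$, and
$5t-2$ is a unit, having norm $-1$. By \eqref{cok}, its $5$-twist spin $K_0$ has
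module $T$. So $T\oplus R/(\delta)$ is realizable.

Finally we construct a $2$-knot with module $M$. Let $\pi$ be the group of $K_0$,
and add a split unknotted sphere with meridian $y$. The kernel of the map
$\pi*\langle y\rangle\to\Z$ sending $\mu$ and $y$ to $1$ has abelianization
$T\oplus Rb$, where $b=[y\mu^{-1}]$. Given $x$ in this kernel, joining the two
spheres by a tube which follows $x$ gives a $2$-knot, whose group has the one extra
relation $y=x\mu x^{-1}$. In the module this relation reads $b=(1-t)[x]$. Let $u$
generate $T$, and choose $[x]=(2-t)b-(1-t)^{-1}u$. The relation becomes
$u=\delta b$, and the quotient is $M$.
\end{proof}

\section{Examples and realization}\label{real}

We use a standard construction \cite{Ker,Lev66}. Let $1\leq i\leq n$, and let $S$ be
an integral $r\times r$ matrix. A punctured connect sum $W$ of $r$ copies of
$S^i\times S^{n+1-i}$ can be embedded in $S^{n+2}$ with its two families of handles
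linked according to $S$. The boundary is an $n$-knot $K^n(i,S)$. Its module $A_i$ is
presented by $tS+I-S$, its module $A_{n+1-i}$ by the conjugate transpose, and the
others vanish. If $2i=n+1$, then $A_i$ is the direct sum of these two modules.

The knot $K^n(1,-1)$ has $\Delta_1=2-t$ and $\Delta_n=2t-1$, so Theorem
\ref{summand} applies to it for every $n\geq2$. The Artin spin of $K'$ has modules
$A_i(K')\oplus A_{i-1}(K')$. Hence $K^n(1,-1)\#K^n(2,-1)$ has the same integral
Alexander modules as the spin of $K^{n-1}(1,-1)$, but is not deform-spun.

Next take
$S=\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)\oplus(2)\oplus(2)$.
Then $K^2(1,S)$ has symmetric polynomial $(t-2)^2(2t-1)^2$, but one of its invariant
factors is $2t-1$. By Corollary \ref{cor}(a), no $2$-knot with this rational module is
deform-spun.

\begin{proof}[Proof of Proposition \ref{converse}]
Stacking ball pairs multiplies the polynomials $q_i$ defined after \eqref{wang}. So it
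suffices to treat a single pair $q_i=q$, $q_{n-i}=\bar q$, with $1\leq i\leq n/2$.
Normalize $q\in\Z[t]$ so that $q(0)\neq0$ and $q(1)=1$, and let $r=\deg q$. The
polynomial $f(s)=s^rq(1-s^{-1})$ is monic and integral. Let $S$ be the matrix of
multiplication by $s$ on $\Z[s]/(f)$. Then $\det(tS+I-S)=q$, and both $S$ and $I-S$
are invertible over $\Q$. If $i<n/2$, take the Artin spin of $K^{n-1}(i,S)$. If $n=2$,
spin a classical knot with polynomial $q$.

There remains the case $n=2i\geq4$, with $q$ symmetric. Here $r$ is even, since
$q(-1)$ is odd, and $f(1-s)=f(s)$. Put $\epsilon=(-1)^i$. The hypersurface $W$
bounded by $K'=K^{n-1}(i,S)$ has Seifert matrix
$$\theta=\begin{pmatrix}0&S\\ \epsilon(I-S)^T&0\end{pmatrix}.$$

Every integral isometry $U$ of $\theta$ is induced by an orientation-preserving
diffeomorphism $g$ of $(S^{2i+1},W)$. Indeed, $\theta$ determines the intersection
form and the normal bundles of embedded $i$-spheres. By Wall's theorems, an
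automorphism of $H_i(W)$ preserving these is induced by a diffeomorphism $\eta$ of $W$
(\cite{Wall1} for $i\geq3$, \cite{Wall2} for $i=2$). The inclusion of $W$ and its
composite with $\eta$ have the same Seifert matrix. For $i\geq2$, the images of two
such embeddings are ambient isotopic, handle by handle: the cores are classified by
their linking numbers, and their thickenings by the self-linking numbers
\cite[Lemma 3 and its proof]{Lev70}. The end of this isotopy is $g$.

Isotope $g$, preserving $W$, to be the identity near a point of $K'$, and deform-spin.
The resulting homotopy $n$-sphere is standard. For $n=4$ this is Cerf's theorem. For
$n\geq6$ it is Kervaire and Milnor's, since the sphere is even-dimensional and bounds a
parallelizable Seifert hypersurface. As $\det\theta\neq0$, a lift of $W$ identifies
$H_i(W;\Q)$ with $A_i(K')\otimes\Q$, and $U$ with $g_i$. The two blocks of the basis
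span submodules of orders $q$ and $\bar q=q$.

It remains to choose $U$. Let $*$ be the involution $s\mapsto1-s$ of $\Z[s]/(f)$, and
let $\ell$ take the coefficient of $s^{r-1}$ in the basis $1,s,\dots,s^{r-1}$. Then
$\ell(y^*)=-\ell(y)$. Define $\beta(y,z)=\ell(y^*z)$ if $\epsilon=1$, and
$\beta(y,z)=\ell((2s-1)y^*z)$ if $\epsilon=-1$. This form is non-degenerate, because
$\ell(yz)$ is and $f(1/2)\neq0$. Its matrix satisfies $\beta^T=-\epsilon\beta$ and
$\beta S=(I-S)^T\beta$. These two equations show that
$U=\left(\begin{smallmatrix}I&\beta\\0&I\end{smallmatrix}\right)$ preserves $\theta$.
The kernel of $U-1$ is the first block, so $q_i=q$. The other $q_j$ equal $1$.
\end{proof}

\section{Comments and questions}

Theorem \ref{module} reduces the description of the modules $A_1$ of deform-spun
$2$-knots to the periodic case. We have settled that case only rationally.

\begin{question}
Which periodic $R$-modules, and in particular which finite ones, are first Alexander
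modules of deform-spun $2$-knots?
\end{question}

Budney and Mozgova also ask for a characterization of deform-spun $n$-knots for large
$n$. We do not give one, but the examples of Section \ref{real} show that in no
dimension can it be phrased in terms of the Alexander modules alone. Theorem
\ref{summand} suggests a more limited problem.

\begin{question}
Does every summand of a deform-spun $2$-knot have a symmetric Alexander polynomial?
\end{question}

\end{document}
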